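\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newcommand\FF{{\mathbb F}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\Aff{{\mathbb A}}
\newcommand\BC{{\mathbf C}}
\newcommand\cO{{\mathcal O}}
\newcommand\qfrak{{\mathfrak q}}
\newcommand{\hde}[1]{\partial_t^{(#1)}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ab}{ab}
\def\markdef{\bf }

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Prolongations and quasiminimality]{Prolongations of the Carlitz motive and quasiminimality}
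\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analog of Zilber's quasiminimality conjecture for the logarithmic hyperderivatives of the Anderson--Thakur function $\omega$: every subset of $\CC_\infty$ which is definable from the field operations and the functions $\hde{j}\omega/\omega$ is countable or has countable complement. For the same functions we prove an Ax--Schanuel inequality and a finiteness theorem for overdetermined systems of equations. All three results come from one inequality for transcendence degrees, which describes how algebraic relations specialize when the arguments collide or tend to infinity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Periods in positive characteristic are obtained by specializing analytic functions of a variable $t$ at $t=\theta$. The basic example of such a function is the Anderson--Thakur function
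\[ \omega(t)=\lambda_\theta\prod_{i\geq 0}\Bigl(1-\frac{t}{\theta^{q^i}}\Bigr)^{-1},\qquad \lambda_\theta^{q-1}=-\theta, \]
whose residue at $\theta$ is the Carlitz period up to sign \cite{AT}. Let $K=\FF_q(\theta)$, let $\CC_\infty$ be the completed algebraic closure of $K_\infty=\FF_q\ls{1/\theta}$, and let $\hde{j}$ be the $j$-th hyperdifferential operator with respect to $t$. This article is about the meromorphic functions
\[ \psi_j=\frac{\hde{j}\omega}{\omega}\qquad (j\geq 1). \]
The rigid analytic trivialization of the $k$-th prolongation of the Carlitz motive is the inverse of $\omega$ times a unipotent matrix with entries $\psi_1,\ldots,\psi_k$ (see \cite[\S 6]{M18}). Under the analogy between $\omega$ and Euler's gamma function, $\psi_1=\sum_{i\geq0} (\theta^{q^i}-t)^{-1}$ is the digamma function (cf.~\cite{Har}). Our starting point is the following result of Maurischat, which is also due to Pellarin.

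\begin{thm} (See \cite[Thm.~7.2]{M18})\label{thm:hyper}
The function $\omega$ and all its hyperderivatives are algebraically independent over $\bar K(t)$.
\end{thm}

Maurischat deduced from it that the coordinates of a period of the $n$-th tensor power of the Carlitz module are algebraically independent for $n$ prime to $q$. The method has since been extended to hyperderivatives of periods of many $t$-modules (see \cite{M22}, \cite{NP}, \cite{MN}). These results concern Taylor coefficients at the point $t=\theta$.

Here we let the points vary, and ask about arbitrary systems of polynomial equations in unknowns $x_1,\ldots,x_n\in\CC_\infty$ and in the values $\psi_j(x_i)$. Our main theorem says that such systems behave like algebraic ones, if ``finite'' is replaced by ``countable''. For its statement we give the $\psi_j$ the value $0$ at the poles of $\omega$.

\begin{thm} (see Thm.~\ref{thm:qm})\label{thm:intro-qm}
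The structure $(\CC_\infty,+,\cdot,\psi_1,\psi_2,\ldots)$ is quasiminimal, i.e.~every subset of $\CC_\infty$ which is first-order definable with parameters is countable or has countable complement.
\end{thm}

For example, a system depending on one parameter which has a nonsingular solution for one value of the parameter is solvable for all but countably many values. This is a Picard theorem in any number of unknowns.

The same statement for $(\CC,+,\cdot,\exp)$ is Zilber's quasiminimality conjecture (see the survey \cite{Kir}, and \cite{BK}). Quasiminimality is known for the multivalued complex powers \cite{GK}, and for Liouville functions \cite{Dmi}, which are lacunary series constructed so as to imitate generic polynomials (cf.~\cite{Koi}, \cite{Zil}). It is not a formal consequence of analyticity: Dembner \cite{Dem} found a complex entire function for which it fails.

Our second theorem is a statement of Zilber--Pink type on overdetermined systems. The difference equation of $\omega$ relates the values at $x$ and at $x^q$, and this accounts for all unlikely solutions up to finitely many exceptional arguments.

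\begin{thm} (see Thm.~\ref{thm:finite})\label{thm:intro-finite}
Let $Z\subseteq \Aff^{n(k+1)}$ be an algebraic variety over $\CC_\infty$ with $\dim Z<nk$. Then there are a finite set $\Sigma\subseteq\CC_\infty$ and $M\in\NN$ with the following property. If $x_1,\ldots,x_n$ are not poles of $\omega$ and
\[ \bigl(x_i,\psi_1(x_i),\ldots,\psi_k(x_i)\bigr)_{1\leq i\leq n}\in Z, \]
then $x_i\in\Sigma$ for some $i$, or $x_i=x_j^{q^m}$ for some $i\neq j$ and $0\leq m\leq M$.
\end{thm}

Already the case $n=1$ shows that two coprime polynomials in $t,\psi_1,\ldots,\psi_k$ have only finitely many common zeros. Along the way, we extend Theorem \ref{thm:hyper} for the $\psi_j$ to several arguments.

\begin{thm} (see Thm.~\ref{thm:as})\label{thm:intro-as}
Let $Y\subseteq\Aff^n$ be an irreducible closed analytic subset on which no coordinate $x_i$ is constant, and no relation $x_i=x_j^{q^m}$ with $i\ne j$ holds identically. Then the functions $x_i$ and $\psi_j(x_i)$ on $Y$ (for $i\leq n$, $j\leq k$) generate a field of transcendence degree at least $nk+\dim Y$ over $\CC_\infty$.
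\end{thm}

Ax--Schanuel theorems in positive characteristic have recently been obtained in other settings (see \cite{Kow}, \cite{BNS}), by arguments with differential forms and foliations. By Theorem \ref{thm:hyper}, no differential equation is available for our functions.

\medskip

We use instead the behavior at infinity. For large $t$, the function $1/\omega$ is a power series in $1/t$ times a series $\sum_{i\in\ZZ}a^{q^i}t^i$ which is additive in $a$. At a very large argument, a high Frobenius power of $a$ behaves like an independent variable. In Section \ref{sec:trivial}, we deform this variable and obtain algebraic independence from the deformation. In Section \ref{sec:spec}, we deduce the central result of the article, Theorem \ref{thm:spec}: the quantity ``transcendence degree minus $nk$'' cannot increase in a limit. Theorems \ref{thm:intro-as} and \ref{thm:intro-finite} follow in Sections \ref{sec:as} and \ref{sec:closed}. In Section \ref{sec:curves}, the same inequality shows that solutions cannot escape to infinity at a generic value of a parameter, and Section \ref{sec:qm} contains the proof of the main theorem.

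The bookkeeping with predimensions and closed subfields is that of Hrushovski and Zilber (cf.~\cite{Zil}, \cite{BK}). The idea of deriving quasiminimality from analytic continuation is Wilkie's \cite{W23}, and Theorem \ref{thm:spec} is in the spirit of his valuation inequality \cite{W96}.

\medskip

We point out two limits of the results. They concern the quotients $\psi_j$, and we do not know whether Theorem \ref{thm:intro-qm} remains true when $\omega$ itself is added (see Remark \ref{rem:omega}). Furthermore, we do not decide the solvability of a system at the countably many exceptional parameters.

\section{Generalities}

\subsection{Base fields and jets}

Let $p$ be the characteristic of $\FF_q$. A {\markdef base field} is a complete algebraically closed valued extension $\BC$ of $\CC_\infty$ which has a countable dense subset. Its value group is countable. If one adjoins finitely many variables to $\BC$ with the Gauss norm, the completed algebraic closure is again a base field. We prove all results over an arbitrary base field $\BC$, since this is needed for an induction.

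The hyperderivatives of an analytic function $h$ are given by $h(t+X)=\sum_j \hde{j}h(t)X^j$. If $k\geq1$, and $h$ has at most a simple zero at $x$, we set
\[ [h]_k(x)=\bigl(h(x):\hde{1}h(x):\ldots:\hde{k}h(x)\bigr)\in\PP^k. \]
We will work with the entire function
\[ f(t)=\lambda_\theta/\omega(t)=\prod_{i\geq0}\bigl(1-t/\theta^{q^i}\bigr), \]
whose zeros are simple, and with the analytic map
\[ j_k:\Aff^1\to P_k:=\Aff^1\times\PP^k,\qquad x\mapsto \bigl(x,[f]_k(x)\bigr). \]
It is applied to tuples entry by entry. Since $f(x)/f(x+X)=1+\sum_{j\geq1}\psi_j(x)X^j$, the point $j_k(x)$ differs from $(x,\psi_1(x),\ldots,\psi_k(x))$ by a polynomial automorphism of $\Aff^{k+1}$ when $f(x)\neq0$.

We call $x$ and $x'$ {\markdef equivalent} if $x'=x^{q^m}$ for some $m\in\ZZ$. Let $\tau$ be the twist raising the coefficients of a series to the $q$-th power. Then $f=(1-t/\theta)f^\tau$, and therefore
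\begin{equation}\label{eq:frob}
f(x^q+X)=\Bigl(1-\frac{x^q+X}{\theta}\Bigr)\sum_{j\geq 0}\bigl(\hde{j}f(x)\bigr)^qX^j.
\end{equation}
Hence for equivalent $x,x'\notin\bar K$, the fields $K(j_k(x))$ and $K(j_k(x'))$ have the same perfect closure.

For an element $A$ with $0<|A|<1$ of any complete algebraically closed valued field containing $\FF_q$, let
\[ \Theta_A(t)=\sum_{i\in\ZZ}A^{q^i}t^i\qquad(|t|>1). \]
This series is $\FF_q$-linear in $A$, and $\Theta_{A^q}=t^{-1}\Theta_A$. Its Newton polygon shows that its zeros are simple, of absolute values $|A|^{-(q-1)q^i}$ with $i\in\ZZ$. The following factorization is familiar from Fontaine theory in equal characteristic (cf.~\cite{HP}, \cite{Hartl}).

\begin{lem}\label{lem:factor}
There are $a\in\CC_\infty$ with $0<|a|<1$, and $\Upsilon\in\bar K\ps{1/t}^\times$ convergent for large $|t|$, such that for large $|t|$ and all $N\in\NN$,
\[ f=\Upsilon\cdot\Theta_a=t^N\cdot\Upsilon\cdot\Theta_{a^{q^N}}. \]
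\end{lem}

\begin{proof}
Choose $\xi_j\in\bar K$ with $\xi_0^{q-1}=-\theta^{-1}$ and $\xi_j^q+\theta^{-1}\xi_j=\xi_{j-1}$ for $j\geq 1$. All $\xi_j$ have absolute value less than $1$. So $\Xi=\sum_j\xi_jt^{-j}$ converges for $|t|>1$, and $\Xi^\tau=(t^{-1}-\theta^{-1})\Xi$. It follows that $\Xi f=t(\Xi f)^\tau$, i.e.~the Laurent coefficients of $\Xi f$ are $a^{q^i}$ for some $a\neq0$. Convergence forces $|a|<1$. We take $\Upsilon=\Xi^{-1}$.
\end{proof}

\subsection{Convention on notation}

Analytic spaces are taken in the sense of Berkovich \cite{Ber}, and points with coordinates in the ground field are called rigid. For irreducible components and normalization we refer to \cite{Con}. We use the following standard facts. A closed analytic subset of $\Aff^n$ has only countably many isolated points. If it is irreducible, then it is connected, it is unbounded unless it is a point, and the rigid points of a nonempty open subset are not covered by countably many proper closed analytic subsets.

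A subfield $B\subseteq\BC$ is {\markdef full} if it is algebraically closed, contains $\theta$, and $j_k(B)\subseteq P_k(B)$ for all $k$. A tuple $x=(x_1,\ldots,x_n)$ is {\markdef $B$-free} if its entries lie outside $B$ and are pairwise inequivalent. In that case we put
\[ d_{B,k}(x)=\trdeg_B B(j_k(x))-nk. \]
This number does not increase with $k$, and by \eqref{eq:frob} it only depends on the equivalence classes of the $x_i$. The {\markdef locus} of a point over a field is the smallest closed subvariety defined over that field which contains the point.

An irreducible closed analytic subset $Y\subseteq\Aff^n$ is {\markdef free} if no coordinate is constant on $Y$, and no relation $x_i=x_j^{q^m}$ with $i\neq j$ holds on all of $Y$. The following assertion is trivial for $n=0$, and will be proved by induction on $n$.

\begin{enumerate}
\item[$(\mathrm A_n)$] For every base field, every $k\geq 1$, every free $Y\subseteq\Aff^n$ and every closed subvariety $Z\subseteq P_k^n$ containing $j_k(Y)$, one has $\dim Z\geq nk+\dim Y$.
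\end{enumerate}

For a tuple $x$ in a valued extension of $\BC$, let $\ab(x)$ be the rational rank of $|\BC(x)^\times|/|\BC^\times|$ plus the transcendence degree of the residue field extension of $\BC(x)/\BC$.

\begin{lem}\label{lem:pointwise}
Assume $(\mathrm A_n)$, where $n\geq1$. Every $\BC$-free $n$-tuple $x$ in a complete valued extension of $\BC$ satisfies $d_{\BC,k}(x)\geq\max\{1,\ab(x)\}$.
\end{lem}

\begin{proof}
Let $Z$ be the locus of $j_k(x)$ over $\BC$. The tuple $x$ defines a point of $j_k^{-1}(Z)$. An irreducible component $Y$ through this point is free, and hence has positive dimension. Moreover, $\dim Y\geq\ab(x)$ (cf.~\cite[\S 9.1]{Ber}).
\end{proof}

\section{Independence over trivially valued fields}\label{sec:trivial}

In this section, $B\subseteq\BC$ is a full subfield, and $\kappa$ is an algebraically closed extension of $B$ of finite transcendence degree. Let $E\supseteq\kappa$ be a complete algebraically closed valued field whose absolute value is \emph{trivial on $\kappa$}, and fix $A\in E$ with $0<|A|<1$.

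For $b\in B$, let $f_b\in B\ps{t-b}$ be a nonzero multiple of the Taylor series of $f$ at $b$. Over $E$ it is an analytic function on the disc $|t-b|<1$, without zeros except possibly a simple one at $b$. On $|t|>1$, we have the analytic function
\[ f_\infty=\Upsilon\cdot\Theta_A. \]

\begin{prop}\label{prop:rank-one}
Let $b_1,\ldots,b_r\in B$ and $b_{r+1}=\ldots=b_n=\infty$, and assume $(\mathrm A_r)$. Let $x_1,\ldots,x_n\in E$ be pairwise inequivalent, with $0<|x_i-b_i|<1$ for $i\leq r$, and $|x_i|>1$ for $i>r$. Then the locus over $\kappa$ of the point
\[ \iota(x):=\bigl(x_i,[f_{b_i}]_k(x_i)\bigr)_{1\leq i\leq n}\in P_k^n(E) \]
has dimension at least $nk$.
\end{prop}

The first lemma deals with the entries near $B$, and the second one provides the deformations for the large entries. We write $\iota_1$ for the first $r$ components of $\iota$.

\begin{lem}\label{lem:formal}
Assume $(\mathrm A_r)$, and let $Z_1\subseteq P_k^r$ be a closed subvariety over $\kappa$. Let $x\in E^r$ be a point of $\iota_1^{-1}(Z_1)$ with pairwise inequivalent entries and $0<|x_i-b_i|<1$. Then $\iota_1^{-1}(Z_1)$ has dimension at most $\dim Z_1-rk$ at $x$.
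\end{lem}

\begin{proof}
Use the coordinates $s_i=t_i-b_i$. The set $\iota_1^{-1}(Z_1)$ is defined by an ideal $I$ of $R=\kappa\ps{s_1,\ldots,s_r}$. Let $\qfrak$ be a minimal prime over $I$ whose zero set contains $x$, and let $e=\dim R/\qfrak$. The ring $R/\qfrak$ is finite over a power series ring in $e$ variables. So the zero set of $\qfrak$ maps to $\Aff^e$ with finite fibers, and has dimension at most $e$. It remains to bound $e$.

Embed $\kappa$ over $B$, as an abstract field, into a base field $\BC'\supseteq\BC$. The extension $R\subseteq\BC'\ps{s}$ is flat and local with closed fiber of dimension zero. Hence there is a prime $\qfrak'$ of $\BC'\ps{s}$ over $\qfrak$ with $\dim \BC'\ps{s}/\qfrak'=e$. Its intersection with the ring of convergent series defines an irreducible germ at $(b_1,\ldots,b_r)$ of dimension at least $e$. This germ lies in an irreducible component $Y$ of $j_k^{-1}(Z_1)\subseteq\Aff^r_{\BC'}$. By the assumption on $x$, the prime $\qfrak$ contains no $s_i$ and no $t_i-t_j^{q^m}$ with $i\neq j$. Hence $Y$ is free, and $(\mathrm A_r)$ gives $e\leq\dim Z_1-rk$.
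\end{proof}

\begin{lem}\label{lem:dense}
Let $s_1,\ldots,s_l\in E\setminus\bar\FF_q$ be pairwise inequivalent. Then the vectors $\bigl(\hde{j}g(s_i)\bigr)_{i\leq l,\,0\leq j\leq k}$ with $g\in\FF_q[t]$ are Zariski dense in $E^{l(k+1)}$.
\end{lem}

\begin{proof}
Their closure is an algebraic subgroup stable under $\FF_q$, and hence is defined by $\FF_q$-linear polynomials. As $(\hde{j}g(s_i))^{q^m}=\hde{j}g(s_i^{q^m})$, such an equation reads
\[ \sum_{i,j,m}c_{ijm}\,\hde{j}g(s_i^{q^m})=0. \]
By linearity, this identity holds for all $g\in E[t]$. The points $s_i^{q^m}$ are pairwise distinct, so all $c_{ijm}$ vanish by Hermite interpolation.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:rank-one}]
Let $Z$ be the locus, and assume $\dim Z<nk$. Let $Z_1$ be the closure of its image in $P_k^r$, and let $Z^\circ\subseteq Z$ be a dense open subset, defined over $\kappa$, on which the fibers of $Z\to Z_1$ have dimension $\dim Z-\dim Z_1$.

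\smallskip
\emph{Step 1: choice of a point.}
Let $E_0\subseteq E$ be the completed algebraic closure of $\kappa\ls{A}$. Choose a product $D$ of closed annuli with radii in $|A|^\QQ$ which contains $x$, and on which the inequalities of the proposition hold. Then $S=D\cap\iota^{-1}(Z)$ is a closed analytic subset of $D$ defined over $E_0$, and we give it the reduced structure. Only finitely many of the equations $x_i=x_j^{q^m}$ have solutions in $D$. So the points of $\iota^{-1}(Z^\circ)$ with pairwise inequivalent entries form a Zariski open subset of $S$. It is not empty, as it contains $x$, and hence it contains a smooth $E_0$-point of $S$. Near such a point, a subtuple $\xi$ of the coordinates identifies $S$ with an open subset of some $\Aff^e$.

From now on, we only use that $\iota(x)\in Z^\circ$, and not that $\iota(x)$ is generic. Replacing $E$ by $E_0$ and changing $x$, we may therefore assume that $x$ is an isolated point of its $\xi$-fiber in $S$, and that the entries of $\xi(x)$ are algebraic over $\kappa\ls{A}$. Put $P=\iota(x)$.

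\smallskip
\emph{Step 2: an analytic relation.}
Let $Z'$ be the analytic set of those points $(x_i',y_i')_i$ of $Z$ near $P$ which satisfy $y_i'=[f_{b_i}]_k(x_i')$ for $i\leq r$. By Lemma \ref{lem:formal} and the choice of $Z^\circ$,
\[ \dim_PZ'\leq(\dim Z_1-rk)+(\dim Z-\dim Z_1)<(n-r)k. \]
In particular, $r<n$. For $i>r$, choose a standard affine chart of $\PP^k$ containing $[f_\infty]_k(x_i)$, and in this chart let
\[ \phi_i=y_i'-[f_\infty]_k(x_i')\in\Aff^k. \]
The point $P$ is isolated in its fiber under $(\phi,\xi):Z'\to\Aff^{(n-r)k}\times\Aff^e$. So the induced homomorphism of analytic local rings is finite (see \cite[Ch.~II]{GR}), and the quotient by its kernel has dimension less than $(n-r)k$. The kernel is therefore not contained in the ideal $(\xi-\xi(x))$. We obtain a convergent power series $G$ such that
\[ G(\phi,\xi)=0\ \text{ on $Z'$ near $P$},\qquad G_0:=G(\,\cdot\,,\xi(x))\neq0. \]

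\smallskip
\emph{Step 3: deformation of $A$.}
Choose $A'=A^l$ with $l\geq1$ such that $\Theta_{A'}(x_i)\neq0$ for all $i>r$. This is possible by the formula for the absolute values of the zeros. Let $Q>k$ be a power of $p$. In the sequel, $m$ tends to infinity through the multiples of $Q$. For $g=\sum_j g_jt^j\in\FF_q[t]$, put
\[ \epsilon_m=\sum_j g_j(A')^{q^{m+j}},\qquad\text{so that}\qquad \Theta_{A+\epsilon_m}=\Theta_A+t^{-m}g(1/t)\Theta_{A'}. \]
The substitution $A\mapsto A+\epsilon_m$ is an isometric $\kappa$-automorphism of $\kappa\ls{A}$, and it moves any given element by $O(|A|^{q^m})$.

These automorphisms have extensions $\gamma_m$ to $E$ with $\gamma_mP\to P$. Indeed, a finite extension of $\kappa\ls{A}$ is generated by a uniformizer. By continuity of roots, the $\gamma_m$ can thus be chosen to converge pointwise to the identity on any given finite extension. As the coordinates of $P$ are limits of algebraic elements, and the $\gamma_m$ are isometric, a diagonal choice gives the claim.

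For an entry $u$ of $\xi(x)$, the minimal polynomial of $u$ has a value $O(|A|^{q^m})$ at $\gamma_mu$. Since $\gamma_mu\to u$, we get $|\gamma_mu-u|=O(|A|^{cq^m})$ for some $c>0$. The variety $Z$ and the series $f_{b_1},\ldots,f_{b_r}$ are defined over $\kappa$, so $\gamma_mP\in Z'$. Step 2 now yields
\begin{equation}\label{eq:small}
|G_0(\phi(\gamma_mP))|=O(|A|^{cq^m}).
\end{equation}

The series $\Upsilon$ is defined over $\kappa$, too. Hence for $i>r$, the $y_i'$-coordinate of $\gamma_mP$ is
\[ \bigl[f_\infty+t^{-m}g(1/t)\Upsilon\Theta_{A'}\bigr]_k(\gamma_mx_i). \]
The hyperderivatives of $t^{-m}$ of orders $1,\ldots,k$ vanish, and $(\gamma_mx_i/x_i)^{-m}\to1$ by the ultrametric inequality. Therefore
\begin{equation}\label{eq:phi}
\phi_i(\gamma_mP)=x_i^{-m}\bigl(w_i+o(1)\bigr).
\end{equation}
Here $w_i\in E^k$ is the image of the vector of the first $k+1$ Taylor coefficients of $g(1/t)\Upsilon\Theta_{A'}$ at $x_i$ under the differential of the chart, which is a surjective linear map independent of $g$. Since $\Upsilon\Theta_{A'}$ does not vanish at $x_i$, Lemma \ref{lem:dense} for the points $1/x_i$ shows that the vectors $w=(w_i)_{i>r}$ are Zariski dense as $g$ varies.

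\smallskip
\emph{Step 4: the contradiction.}
Write $G_0=\sum_\nu G_\nu$, where $G_\nu$ is homogeneous of degree $\nu_i$ in the block $\phi_i$, and let $x^{-\nu}=\prod_{i>r}x_i^{-\nu_i}$. As $|x_i|>1$, the numbers $|x^{-\nu}|$ with $G_\nu\neq0$ have a maximum $\rho$. It is attained finitely often, and the other values are at most some $\rho'<\rho$. Let $\mu_1,\ldots,\mu_h$ be the distinct elements $x^{-\nu}$ at which it is attained, and let
\[ H_j=\sum_{x^{-\nu}=\mu_j}G_\nu. \]
These are nonzero polynomials, and we choose $g$ such that $H_1(w)\neq0$. By \eqref{eq:small} and \eqref{eq:phi},
\[ \Bigl|\sum_{j=1}^hH_j(w)\mu_j^m\Bigr|=o(\rho^m). \]
We apply this to $m,m+Q,\ldots,m+(h-1)Q$, and invert the Vandermonde matrix of the distinct elements $\mu_j^Q$. This gives $|H_1(w)\mu_1^m|=o(\rho^m)$, which contradicts $|\mu_1|=\rho$.
\end{proof}

\section{Specialization of jets}\label{sec:spec}

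We describe limits by means of an ultrapower. Fix a nonprincipal ultrafilter on $\NN$, and let $\BC^*$, $\NN^*$ be the ultrapowers of $\BC$, $\NN$. The absolute value, the function $f$ and the maps $j_k$ extend to $\BC^*$, and \eqref{eq:frob} and Lemma \ref{lem:factor} remain valid there, the latter with $N\in\NN^*$.

An element of $\BC^*$ is {\markdef bounded} if its absolute value is less than some real number. The bounded elements form a valuation ring $\cO\supseteq\BC$. Its residue field $\hat\BC$, with the standard part of the absolute value, is a complete algebraically closed valued extension of $\BC$. Reduction from $\cO$ to $\hat\BC$ commutes with $j_k$.

\begin{thm}\label{thm:spec}
Let $B\subseteq\BC$ be full, let $x$ be a $B$-free tuple in $\BC^*$ with $n_b$ bounded entries, and assume $(\mathrm A_r)$ for all $r\leq n_b$. Let $z\in\BC^*$ be a zero of $f$. Let $F$ be the algebraic closure of $B(j_k(x),z)$ in $\BC^*$, and $\hat F\subseteq\hat\BC$ its residue field. Then there are $k'\geq1$ and a $B$-free tuple $\hat x$ in $\hat\BC$, of some length $\hat n\leq n_b$, such that
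\[ \trdeg_B\hat F(j_{k'}(\hat x))-\hat nk'\ \leq\ d_{B,k}(x). \]
\end{thm}

We first show that no conditions are lost when points collide. Let $\cO'\supseteq\cO$ be a valuation ring of $\BC^*$, and denote reduction modulo its maximal ideal by a tilde.

\begin{lem}\label{lem:collision}
Let $x_1,\ldots,x_m\in\cO'$ be distinct elements with the same reduction, and let $F\subseteq\BC^*$ be a field over which all $j_k(x_i)$ are rational. Let $c\in\BC^*\setminus\{0\}$ be such that $h(X)=f(x_1+X)/c=\sum_j h_jX^j$ is bounded on $|X|\leq1$ by the absolute value of an element of $\cO'$. Then the reductions $\tilde h_j$ with $0\leq j<m(k+1)$ satisfy $mk$ independent homogeneous linear equations over the residue field $\tilde F$ of $F$.
\end{lem}

\begin{proof}
Put $\delta_i=x_i-x_1$. Let $\Lambda$ be the space of those polynomials over $F$ of degree less than $m(k+1)$ whose first $k+1$ Taylor coefficients at $\delta_i$ form a vector on the line $[f]_k(x_i)$, for each $i$. By the Chinese remainder theorem, $\Lambda$ has codimension $mk$. It can be defined by $mk$ linear forms over $F\cap\cO'$ whose reductions are independent.

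The remainder $h^\flat$ of $h$ under Weierstrass division by $\prod_i(X-\delta_i)^{k+1}$ is annihilated by these forms. Its coefficients differ from the corresponding $h_j$ by at most $\max_i|\delta_i|\cdot\sup_{|X|\leq1}|h(X)|$. So they lie in $\cO'$ and have the reductions $\tilde h_j$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:spec}]
If $z$ is neither in $B$ nor equivalent to an entry of $x$, it is unbounded, and we append it to $x$. This does not increase $d_{B,k}(x)$, since $j_k(z)$ lies on a hypersurface of $P_k$ defined over $B$. So we may assume $\trdeg_BF=nk+d_{B,k}(x)$, where $n$ is the length of $x$. Let $k'=(n+1)(k+1)$.

We call an entry $x_i$ ordinary if it is bounded and its residue is not in $B$. Every other entry has a depth, which is a positive infinite hyperreal number: it is $\log|x_i|$ if $x_i$ is unbounded, and $-\log|x_i-b|$ if $x_i$ has residue $b\in B$. We group these entries into classes, by putting two of them into the same class if the ratio of their depths and its inverse are bounded.

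Consider a class of $n_\ell$ entries, one of which has depth $\ell$. We have the valuation rings
\begin{align*}
\cO_\ell&=\{u\in\BC^*\mid \log|u|\leq M\ell\ \text{ for some integer }M\geq 1\},\\
\cO_\ell^-&=\{u\in\BC^*\mid \log|u|\leq \ell/M\ \text{ for all integers }M\geq 1\}.
\end{align*}
Let $F_\ell$ and $F_\ell^-$ be the corresponding residue fields of $F$. We claim that
\begin{equation}\label{eq:drop}
\trdeg_BF_\ell-\trdeg_BF_\ell^-\geq n_\ell k.
\end{equation}

The standard part of $\log|u|/\ell$ is the logarithm of an absolute value on the residue field of $\cO_\ell$. It is trivial on $\BC$, and its valuation ring is the image of $\cO^-_\ell$. Let $E$ be the completion. Lift a transcendence basis of $F_\ell^-/B$ to $F_\ell$, and let $\kappa\subseteq F_\ell$ be the algebraic closure of the field that it generates over $B$. Then $\kappa$ is trivially valued, and the left hand side of \eqref{eq:drop} equals $\trdeg_\kappa F_\ell$.

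Choose $N\in\NN^*$, divisible by a power of $p$ larger than $k'$, such that $q^N/\ell$ and its inverse are bounded. Let $A\in E$ be the reduction of $a^{q^N}$. Then $0<|A|<1$, and we are in the setting of Section \ref{sec:trivial}.

Let $u$ be an entry of the class. If $u$ has residue $b\in B$, take $c\in\BC$ such that $f_b$ is the Taylor series of $f/c$. Then $f(u+X)/c$ is bounded on $|X|\leq 1$, and by Taylor's formula it reduces to $f_b(\tilde u+X)$. If $u$ is unbounded, take $c=u^N$. By Lemma \ref{lem:factor},
\[ f(u+X)/c=(1+X/u)^N\cdot\Upsilon(u+X)\cdot\Theta_{a^{q^N}}(u+X). \]
The first factor has absolute value $1$ on $|X|\leq1$, and is congruent to $1$ modulo $X^{k'+1}$. The second factor is bounded. The $i$-th term of the third factor has absolute value $\exp(\ell(i\beta-q^i\alpha))$, where $\alpha,\beta$ are positive, bounded and not infinitesimal. So the product is bounded by an element of $\cO_\ell$. Moreover, the sum of the terms with $|i|\geq M$ has a reduction which tends to $0$ in $E$ for $M\to\infty$, and so do the tails of $\Upsilon$. Hence $f(u+X)/c$ reduces to $f_\infty(\tilde u+X)$ modulo $X^{k'+1}$.

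Replacing entries by equivalent ones changes neither $F$ nor the classes. We may thus assume that any two entries of the class with equivalent reductions in $E$ have the same reduction. Let $\tilde u_1,\ldots,\tilde u_s$ be the distinct reductions, with multiplicities $m_1,\ldots,m_s$. By Proposition \ref{prop:rank-one} for the order $k'$, the point $\iota(\tilde u)\in P_{k'}^s$ has transcendence degree at least $sk'$ over $\kappa$. By Lemma \ref{lem:collision}, its transcendence degree over $F_\ell$ is at most $\sum_i(k'-m_ik)=sk'-n_\ell k$. This proves \eqref{eq:drop}.

If $\ell'<\ell$ belongs to another class, then $\cO_\ell^-\supseteq\cO_{\ell'}\supseteq\cO_{\ell'}^-\supseteq\cO$. Transcendence degrees do not increase on passing to a residue field. Summing \eqref{eq:drop} over the classes therefore gives
\[ \trdeg_B\hat F\leq\trdeg_BF-(n-n_0)k=n_0k+d_{B,k}(x), \]
where $n_0$ is the number of ordinary entries. For these we may again assume that equivalent residues in $\hat\BC$ are equal. Their distinct residues form a $B$-free tuple $\hat x$ of length $\hat n\leq n_0\le n_b$. By Lemma \ref{lem:collision} with $\cO'=\cO$ and $c=1$, the transcendence degree of $j_{k'}(\hat x)$ over $\hat F$ is at most $\hat nk'-n_0k$. Adding the last two bounds finishes the proof.
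\end{proof}

\begin{rem}\label{rem:omega}
We divided $f$ by $u^N$, an element about which nothing is known. This is harmless for projective jets, and it is the reason why our theorems are about the $\psi_j$ and not about $\omega$ itself.
\end{rem}

\section{The Ax--Schanuel inequality}\label{sec:as}

\begin{thm}\label{thm:as}
The assertion $(\mathrm A_n)$ holds for all $n$.
\end{thm}

\begin{proof}
Let $n\geq1$, and assume $(\mathrm A_r)$ for $r<n$. Let $Y\subseteq\Aff^n$ be free. We may assume that $Z$ is the Zariski closure of $j_k(Y)$, which is irreducible.

First, let $Y$ be a curve. Fix a positive real number $\rho\notin|\BC^\times|$. As $Y$ is connected and unbounded, one of the coordinates, say $x_1$, takes all large absolute values on $Y$. Every nonempty open subset of $Y$ has uncountably many rigid points, whereas each equation $x_i=c$ or $x_i=x_j^{q^m}$ holds at only countably many. So we can choose rigid points $x^{(l)}\in Y$, each with pairwise inequivalent entries, such that each coordinate takes distinct values at these points, and
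\[ \bigl|x_1^{(l)}/\theta^{q^l}\bigr|\to\rho\qquad(l\to\infty). \]
They define a $\BC$-free tuple $x$ in $\BC^*$ with $j_k(x)\in Z$ and with at most $n-1$ bounded entries. The sequence $(\theta^{q^l})_l$ defines a zero $z$ of $f$. The residue $\hat u$ of $x_1/z$ has absolute value $\rho$, and hence is not in $\BC$. Theorem \ref{thm:spec} with $B=\BC$ gives a $\BC$-free tuple $\hat x$ of length $\hat n<n$ with
\[ \trdeg_\BC\BC(\hat u,j_{k'}(\hat x))-\hat nk'\leq\dim Z-nk. \]
The left hand side is at least $1$. For $\hat n=0$ this follows from $\hat u\notin\BC$, and otherwise from Lemma \ref{lem:pointwise}. This settles the case of curves.

Now let $e=\dim Y\geq2$. Choose a rigid point $P\in Y$ with pairwise inequivalent entries. The sets $Y\cap\{x_i=x_i(P)\}$ have finitely many components through $P$, all of dimension $e-1\geq1$. Choose an affine hyperplane $H$ through $P$ which contains none of them. A component $Y_1$ of $Y\cap H$ through $P$ has dimension $e-1$ and is free, and $j_k(Y_1)$ lies in a proper subvariety of $Z$. By induction on $e$, we get $\dim Z-1\geq nk+e-1$.
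\end{proof}

From now on, Lemma \ref{lem:pointwise} and Theorem \ref{thm:spec} hold unconditionally.

\begin{cor}\label{cor:component}
Let $B\subseteq\BC$ be full, let $x\in\BC^n$ be $B$-free, and let $Z$ be the locus of $j_k(x)$ over $B$. Let $Y$ be an irreducible component of $j_k^{-1}(Z)$ through $x$, and let $x_I$ be the subtuple of those entries whose coordinates are constant on $Y$. Then
\[ d_{B,k}(x_I)+\dim Y\leq d_{B,k}(x)\leq\dim Y. \]
\end{cor}

\begin{proof}
The image of $j_k$ is locally defined by $nk$ equations in $P_k^n$, which gives the second inequality. For the first one, write $Y=\{x_I\}\times Y'$. Then $Y'$ is free, and $j_k(Y')$ lies in the fiber of $Z$ over $j_k(x_I)$. This fiber has dimension $\dim Z-\trdeg_BB(j_k(x_I))$, and we apply Theorem \ref{thm:as}.
\end{proof}

\section{Closed subfields and unlikely intersections}\label{sec:closed}

Let $B\subseteq\BC$ be full, and let $X$ be a finite subset of $\hat\BC$. Choose a tuple $x$ of representatives for the equivalence classes of $X\setminus B$, and put
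\[ \delta_B(X)=\lim_{k\to\infty}d_{B,k}(x)\in\ZZ\cup\{-\infty\}. \]
The following rules are immediate from the corresponding properties of transcendence degrees.
\begin{enumerate}
\item[(a)] $\delta_B(X\cup X')+\delta_B(X'')\leq\delta_B(X)+\delta_B(X')$, where $X''$ consists of the elements of $X$ which are equivalent to an element of $X'$.
\item[(b)] $\delta_B(x\cup U)\leq\trdeg_BB(U,j_k(x))-nk$ for every $B$-free $n$-tuple $x$, every finite set $U$ and every $k$.
\item[(c)] $\delta_B(X)\geq\delta_B(X\cap B')+\delta_{B'}(X)$ for all full subfields $B\subseteq B'\subseteq\BC$.
\end{enumerate}

\begin{defn}
A full subfield $B\subseteq\BC$ is {\markdef closed} if $\delta_B(X)\geq1$ for every finite set $X\subseteq\BC$ which is not contained in $B$. If $B$ is closed and $s\in\BC\setminus B$, we let $B\gen{s}$ be the union of all finite sets $X\subseteq\BC$ with $s\in X$ and $\delta_B(X)=1$.
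\end{defn}

\begin{lem}\label{lem:closed}
\begin{enumerate}
\item Every countable subset of $\BC$ lies in a countable closed subfield.
\item If $B$ is a countable closed subfield and $s\notin B$, then so is $B\gen{s}$. For $s,s'\notin B$, one has $s'\in B\gen{s}$ if and only if $s\in B\gen{s'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By taking the union of a chain, we find a countable full subfield $B$ containing the given set, such that all isolated points of $j_k^{-1}(Z)$ lie in $B^n$, for all $n,k$ and all $Z\subseteq P_k^n$ defined over $B$. If $x$ is a nonempty $B$-free tuple, we can then choose $Y$ of positive dimension in Corollary \ref{cor:component}. Hence $d_{B,k}(x)\geq d_{B,k}(x_I)+1\geq1$ by induction on the length.

(2) The symmetry is clear from the definition. By (a), the sets $X$ in the definition are stable under finite unions. By (b), one may add to $X$ any element which is algebraic over $B(j_k(X))$ for some $k$. So $B\gen{s}$ is a full subfield containing $B$.

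Assume that $u$ is a $B\gen{s}$-free tuple of length $m\geq1$ with $d_{B\gen{s},k}(u)\leq0$. Then $j_k(u)$ has transcendence degree at most $mk$ over $B(X)$ for one of the sets $X$. This implies $\delta_B(X\cup u)\leq1$, and so $u$ lies in $B\gen{s}$, a contradiction. Hence $B\gen{s}$ is closed. Finally, let $B'$ be a countable closed subfield containing $B$ and $s$. By (c), each of the sets $X$ has $\delta_{B'}(X)\leq0$. Thus $B\gen{s}\subseteq B'$.
\end{proof}

If $B$ is closed and $X\subseteq\hat\BC$ is finite, then (c) gives
\begin{equation}\label{eq:two-terms}
\delta_B(X)\geq\delta_B(X\cap\BC)+\delta_\BC(X).
\end{equation}
Both terms on the right are nonnegative. The first one is positive if $X$ meets $\BC\setminus B$. By Lemma \ref{lem:pointwise}, the second one is positive if $X\not\subseteq\BC$, and it is at least $\ab(X)$.

\begin{thm}\label{thm:finite}
Let $Z\subseteq P_k^n$ be a closed subvariety over $\BC$ with $\dim Z<nk$. Then the set of all $x\in\BC^n$ with $j_k(x)\in Z$ is contained in finitely many hypersurfaces of the forms $x_i=c$ and $x_i=x_j^{q^m}$, where $c\in\BC$, $i\neq j$ and $m\geq0$.
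\end{thm}

\begin{proof}
Let $B$ be a countable closed subfield over which $Z$ is defined, and enumerate the hypersurfaces of the given forms with $c\in B$. If the claim fails, there is for each $l$ a solution outside the first $l$ of them. These solutions define a $B$-free tuple $x$ in $\BC^*$ with $d_{B,k}(x)<0$. Theorem \ref{thm:spec} with $z=\theta$ gives a tuple $\hat x$ in $\hat\BC$ with $\delta_B(\hat x)<0$. This contradicts \eqref{eq:two-terms}.
\end{proof}

\section{Lifting of curves}\label{sec:curves}

In this section, $B\subseteq\BC$ is a countable closed subfield.

\begin{defn}
A {\markdef $B$-curve} is an irreducible component $Y$ of $j_k^{-1}(Z)$ passing through $x$, where $x\in\BC^n$ is a $B$-free tuple with $d_{B,k}(x)=1$, and $Z$ is the locus of $j_k(x)$ over $B$. A rigid point of $Y$ is {\markdef general} if its first coordinate is not in $B$.
\end{defn}

By Corollary \ref{cor:component}, $Y$ is indeed a curve, and no coordinate is constant on it. For $k'\geq k$, we still have $d_{B,k'}(x)=1$, since $B$ is closed. So the locus of $j_{k'}(x)$ is the closure of the preimage of $Z$ in $P_{k'}^n$, and it contains $j_{k'}(Y)$. Hence we may enlarge $k$ whenever we like.

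The next proposition says that nothing on $Y$ escapes to infinity unless the first coordinate approaches $B$. We use the classification of the points of a Berkovich curve into four types (see \cite[\S 1.4]{Ber}).

\begin{prop}\label{prop:no-escape}
Let $Y$ be a $B$-curve, with $k$ and $Z$ as above, and let $g$ be a rational function on $Z$ defined over $B$. Let $\eta\in\Aff^1$ be a rigid point outside $B$, or a point of type $2$ or $3$. Then $\eta$ has a neighborhood $U$ such that $|g\circ j_k|$ omits arbitrarily large real values on $Y\cap x_1^{-1}(U)$.
\end{prop}

\begin{proof}
The value group of the completed residue field of $\eta$ is countable. Choose $\rho>0$ outside its divisible hull. The point $\eta$ has a countable basis of neighborhoods. So if the claim fails, there are points $x^{(l)}\in Y$ and integers $N_l\to\infty$ with
\[ x_1^{(l)}\to\eta,\qquad \bigl|g(j_k(x^{(l)}))/\theta^{q^{N_l}}\bigr|\to\rho. \]
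As $B$ is countable, $j_k$ maps all but countably many rigid points of $Y$ to generic points of $Z$ over $B$. After moving the $x^{(l)}$ slightly, we may assume that they are such points. They define a $B$-free tuple $x^*$ in $\BC^*$ with $d_{B,k}(x^*)=1$.

Let $z$ be the zero of $f$ given by $(\theta^{q^{N_l}})_l$, and let $\hat s$ and $\hat u$ be the residues of $x_1^*$ and of $g(j_k(x^*))/z$. Then $\hat s$ induces the point $\eta$, and $|\hat u|=\rho$. By Theorem \ref{thm:spec} and rule (b), there is a finite set $X\subseteq\hat\BC$ containing $\hat s$ and $\hat u$ with $\delta_B(X)\leq1$.

If $\eta$ is rigid, then $\hat s\in\BC\setminus B$ and $\hat u\notin\BC$, so both terms in \eqref{eq:two-terms} are positive. Otherwise $\ab(\hat s)=1$, and $\ab(\hat s,\hat u)=2$ by the choice of $\rho$. In both cases $\delta_B(X)\geq2$, a contradiction.
\end{proof}

\begin{cor}\label{cor:generic}
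For every general point $x'$ of $Y$, the point $j_k(x')$ is generic in $Z$ over $B$. In particular, $x'$ is $B$-free with $\delta_B(x')=1$, and for every $k'$ the locus of $j_{k'}(x')$ over $B$ does not depend on $x'$.
\end{cor}

\begin{proof}
Otherwise, there is a nonzero function $h$ defined over $B$, on an affine open subset of $Z$, which vanishes at $j_k(x')$. Since $Y$ is irreducible and $j_k(Y)$ contains a generic point of $Z$, the function $h\circ j_k$ does not vanish identically near $x'$. So its absolute value takes all small positive values on every small connected neighborhood of $x'$. This contradicts Proposition \ref{prop:no-escape} for $g=1/h$ and $\eta=x_1'$.
\end{proof}

\begin{thm}\label{thm:lift}
Let $Y\subseteq\Aff^n$ be a $B$-curve, and $x$ a general point of $Y$. Let $y\in\BC^{n'}$ be a $B$-free tuple with $\delta_B(y)=1$ whose first $n$ entries form $x$. Then there is a $B$-curve $Y'$ through $y$ whose projection to $\Aff^n$ lies in $Y$ and contains all general points of $Y$.
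\end{thm}

\begin{proof}
Choose $k$ large, and let $Z$ and $Z'$ be the loci of $j_k(x)$ and $j_k(y)$ over $B$. The projection $Z'\to Z$ is flat of relative dimension $(n'-n)k$ at the generic point $j_k(y)$. So $Y\times_ZZ'$ has dimension $1+(n'-n)k$ there. Inside this space, the set of all $y'\in j_k^{-1}(Z')$ lying over $Y$ is locally defined by $(n'-n)k$ equations. Hence this set has a component $Y'$ of positive dimension through $y$. All components of $j_k^{-1}(Z')$ through $y$ are $B$-curves, and so $Y'$ is one of them.

The projection is not constant on $Y'$. It therefore induces an open map $\pi:\tilde Y'\to\tilde Y$ of the normalizations, which are connected smooth curves. Let $\mathcal G\subseteq\tilde Y$ consist of the points of types $2$ and $3$ and of the points over general points of $Y$. Only points of types $1$ and $4$ have been removed, and so $\mathcal G$ is connected (cf.~\cite[Ch.~4]{Ber}). The image of $\pi$ meets $\mathcal G$ in a nonempty open subset, and it suffices to show that this subset is closed in $\mathcal G$.

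Let $\zeta\in\mathcal G$ lie in its closure. We apply Proposition \ref{prop:no-escape} to $Y'$, to $\eta=x_1(\zeta)$ and to each of the $n'$ coordinate functions, and let $U$ be the intersection of the resulting neighborhoods. Choose a connected affinoid neighborhood $W$ of $\zeta$ with $x_1(W)\subseteq U$. Then $\pi^{-1}(W)$ is not empty. Let $W'$ be one of its connected components. The absolute value of each coordinate omits arbitrarily large values on $W'$, and hence is bounded. So $W'$ is closed and bounded, and therefore compact. It is also open in $\pi^{-1}(W)$. Thus $\pi(W')$ is open and closed in $W$, and we get $\zeta\in W=\pi(W')$.
\end{proof}

\section{Quasiminimality}\label{sec:qm}

We now prove the main theorem, in a more precise form.

\begin{thm}\label{thm:qm}
Let $B\subseteq\BC$ be a countable closed subfield. In the structure $(\BC,+,\cdot,\psi_1,\psi_2,\ldots)$, any two general points of a $B$-curve satisfy the same first-order formulas with parameters in $B$. In particular, every definable subset of $\BC$ is countable or has countable complement.
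\end{thm}

\begin{proof}
The second statement follows from the first one. Indeed, the parameters of a formula lie in a countable closed subfield $B$ by Lemma \ref{lem:closed}, and $\Aff^1$ is a $B$-curve whose general points are the elements of $\BC\setminus B$.

By a simple term we mean a parameter, or an expression $v^{q^m}$ with a variable $v$ and $m\in\ZZ$. Every formula is equivalent to one whose atomic parts have the forms
\[ w_1+w_2=w_3,\qquad w_1w_2=w_3,\qquad\psi_j(w_1)=w_2 \]
with simple terms $w_i$. We prove the first statement for such formulas by induction on the number of quantifiers, for all $B$ and all $B$-curves at once. Let $x,x'$ be general points of the $B$-curve $Y$.

By Corollary \ref{cor:generic}, there is a $B$-isomorphism between the perfect closures of the fields $B(j_k(x);k\geq1)$ and $B(j_k(x');k\geq1)$ which sends each $j_k(x)$ to $j_k(x')$. By \eqref{eq:frob}, and since $B$ is full, it commutes with the $\psi_j$ on the values of simple terms. This settles atomic formulas, and Boolean combinations are clear. By symmetry, it remains to show the following: if $\varphi(x,c)$ holds for some $c\in\BC$, then $\varphi(x',c')$ holds for some $c'\in\BC$.

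First assume $c\in B\gen{x_1}$. By rule (a), we can extend $x$ to a $B$-free tuple $y$ with $\delta_B(y)=1$, such that $c=w(y)$ for a simple term $w$. By Theorem \ref{thm:lift}, there is a $B$-curve through $y$ which contains a rigid point $y'$ extending $x'$. Both points are general. The induction hypothesis, applied to the formula obtained by substituting $w$ for the last variable of $\varphi$, gives $\varphi(x',w(y'))$.

Now assume $c\notin B_1:=B\gen{x_1}$, and choose $c'$ outside the countable set $B_1\cup B\gen{x_1'}$. The entries of $x$ lie in $B_1$, and $c,c'$ are general points of the $B_1$-curve $\Aff^1$. Hence $\varphi(x,c')$ holds by induction. Let $B_2=B\gen{c'}$. By Lemma \ref{lem:closed}, neither $x_1$ nor $x_1'$ lies in $B_2$. By rule (c),
\[ 1=\delta_B(x)\geq\delta_B(x\cap B_2)+\delta_{B_2}(x)\geq\delta_B(x\cap B_2)+1. \]
So no entry of $x$ lies in $B_2$, and $\delta_{B_2}(x)=1$. For large $k$, the loci of $j_k(x)$ over $B$ and over $B_2$ therefore agree. Thus $Y$ is also a $B_2$-curve, with general points $x$ and $x'$. Since $c'$ is a parameter in $B_2$, the induction hypothesis turns $\varphi(x,c')$ into $\varphi(x',c')$.
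\end{proof}

In particular, neither $K_\infty$ nor the valuation ring of $\CC_\infty$ is definable from the $\psi_j$. We end with the Picard theorem mentioned in the introduction.

\begin{cor}
Let $F_1,\ldots,F_n$ be polynomials over $\CC_\infty$ in $s$, in $x_1,\ldots,x_n$, and in the $\psi_j(x_i)$. Assume that for one value of $s$, the system $F_1=\ldots=F_n=0$ has a solution $x$ away from the poles of $\omega$ at which $\det(\partial F_i/\partial x_j)\neq0$. Then it has such a solution for all but countably many $s\in\CC_\infty$.
\end{cor}

\begin{proof}
Since $\hde{1}\psi_j=(j+1)\psi_{j+1}-\psi_1\psi_j$, the determinant is a polynomial of the same kind. The poles of $\omega$ form a definable set: by Theorem \ref{thm:finite}, they are the common zeros of $\psi_1$ and $\psi_2$ (with our convention at the poles) up to finitely many points. So the set of those $s$ for which such a solution exists is definable. By the implicit function theorem it contains a disc, and hence it is uncountable. The claim follows from Theorem \ref{thm:qm}.
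\end{proof}

\end{document}
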